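\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\tPP}{3\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RS}{\mathbb{S}}
\newcommand{\Emb}{\mathcal{E}}
\newcommand{\DEF}{\mathfrak{d}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\sL}{\hbox{\raisebox{0.06em}{-}}\kern-0.45em L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
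\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Walsh Carleson embeddings]{A short proof of the Banach-valued modulation invariant Carleson embeddings: the Walsh case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B20; Secondary: 42B25, 46B09}
\keywords{Time-frequency analysis, Walsh group, UMD spaces, outer Lebesgue spaces}

\begin{abstract}
We give a short proof of the theorem of Amenta and Uraltsev that the Walsh wave packet transform maps $L^p(\WW;X)$ into iterated and non-iterated outer-$L^p$ spaces when $X$ is UMD and $r$-Hilbertian.
Both embeddings follow, in the full range of exponents, from one inequality, which is proved by truncating the function once and applying Fubini's theorem.
The argument also gives a weak endpoint bound and closes a gap in the original treatment of the defect size.
\end{abstract}

\maketitle

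\section{Introduction}

The $L^p$ theory of the bilinear Hilbert transform
\[
  \operatorname{BHT}(f_0,f_1)(x)=\operatorname{p.v.}\int_\R f_0(x-t)f_1(x+t)\,\frac{\mathrm{d}t}{t}
\]
began with Lacey and Thiele \cite{LT97,LT99}.
Do and Thiele \cite{DT} recast its main step as a Carleson embedding: an estimate for the wave packet coefficients of a single function in an outer-$L^p$ space.
Exponents below $2$ are reached through the localised embeddings of Di Plinio and Ou \cite{DPO} or the iterated spaces of Uraltsev \cite{U}.

Amenta and Uraltsev extended these embeddings to functions with values in a complex Banach space $X$, first on the $3$-Walsh group $\WW$ \cite{AU} and then on the line \cite{AU2}.
On $\WW$ the embedding of $f$ is the function
\[
  \Emb[f](\mb{P})=\bigl(\langle f;w_{\mb{P}_v}\rangle\bigr)_{v=0,1,2}\in X^3
\]
on the set $\tPP$ of tritiles.
Our purpose is to give a simpler proof of their main result \cite[Theorem 1.1]{AU}.
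All definitions are recalled below.

\begin{thm}[Amenta--Uraltsev]\label{thm:main}
Let $2\le r<\infty$ and let $X$ be an $r$-Hilbertian UMD space.
If $\A\subset\tPP$ is convex and $f\in\Sch(\WW;X)$, then
\begin{align}
  \|\1_\A\Emb[f]\|_{L^p_\mu\RS}&\lesssim\|f\|_{L^p(\WW;X)},
  && r<p<\infty,\label{eq:main1}\\
  \|\1_\A\Emb[f]\|_{L^p_\nu\sL^q_\mu\RS}&\lesssim\|f\|_{L^p(\WW;X)},
  && 1<p<\infty,\quad \min(p,r)'(r-1)<q<\infty,\label{eq:main2}
\end{align}
with constants depending only on $X$ and the exponents.
\end{thm}

We deduce both bounds from the following inequality.

\begin{thm}\label{thm:local}
With $X$, $r$, $\A$ and $f$ as above, let $r<q<\infty$, and define $s\in(1,r)$ by $s'(r-1)=q$.
Suppose that $\lambda>0$ and that $\langle\|f\|^s\rangle_{I_{\mb{P}}}\le\lambda^s$ for all $\mb{P}\in\A$.
Then
\[
  \|\1_\A\Emb[f]\|_{L^q_\mu\RS}^q\lesssim\int_\WW\min\bigl(\|f\|^q,\ \lambda^{q-s}\|f\|^s\bigr)\dd x .
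\]
\end{thm}

The first entry of the minimum gives \eqref{eq:main1}.
The second gives \eqref{eq:main2}, by way of the maximal theorem.
It also gives a weak bound at $q=p'(r-1)$ for $p<r$, which is not stated in \cite{AU}; see Remark \ref{rmk:endpoint}.

The proof is simpler than that of \cite{AU} in two main respects.
\begin{itemize}
\item
In \cite{AU} the iterated bound is obtained by interpolating three endpoint estimates in outer-$L^p$ spaces.
The hardest of these decomposes $f$ along infinitely many level sets of a maximal function and selects tiles separately for each piece.
We use one pointwise truncation of $f$ and integrate the resulting estimate.
There are no cases, and nothing about outer-$L^p$ spaces is used beyond their definition.
\item
The tree estimate in \cite{AU} uses a general expansion lemma for wave packets, a phase plane projection adapted to $\A$, and a theorem of Cl\'ement, de Pagter, Sukochev and Witvliet \cite{CPSW} on Vilenkin decompositions.
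We use a telescoping sum and textbook martingale inequalities.
\end{itemize}

One step has to be added.
The size $\RS$ contains a defect term, and \cite[\S4.3]{AU} asserts that on a convex set this term is dominated by the largest coefficient.
With the definitions given there, that assertion fails (Remark \ref{rmk:example}).
We keep the definitions and control the defect by slightly enlarging the exceptional set, so Theorem \ref{thm:main} is proved exactly as it was stated.
We do not revisit its applications to the tritile form.

Several ingredients come from earlier work.
Controlling convex Walsh trees by single coefficients is a familiar scalar technique (see \cite{OT,DDP}).
Its use in Banach spaces, together with Proposition \ref{prop:bessel} and its proof, is due to \cite{AU}.
Hyt\"onen, Lacey and Parissis \cite[\S\S2--3]{HLP} treat trees of quartiles by demodulation and Stein's inequality.
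Our truncation is a two-sided version of the one in the Marcinkiewicz theorem, and the $L^1$ and $L^r$ estimates that we apply to it are those applied level by level in \cite[\S5]{AU}.
The exceptional strips are chosen by a maximal function, as in \cite{DPO,U,AU}.

Recently Chang, Jiao, Os\k{e}kowski and Wu \cite{CJOW}, and independently Di Plinio (see \cite[\S1.1]{DP}), showed that the binary form of Proposition \ref{prop:bessel} holds in every UMD space for some finite exponent.
That result concerns the geometric input of the argument; to pass from tiles to trees, \cite{CJOW} draws on the reconstruction and selection arguments of \cite{AU}.

Section \ref{sec:walsh} describes the phase plane, and Section \ref{sec:banach} contains the two estimates that depend on the geometry of $X$.
In Section \ref{sec:outer} we bound the outer quasinorm by a count of disjoint tiles.
Section \ref{sec:proofs} estimates this count and concludes.

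\subsection{Notation}
We write $\|\cdot\|$ for the norm of $X$ and for the maximum norm on $X^3$.
The average of $g$ over $I$ is $\langle g\rangle_I$, and $p'=p/(p-1)$.
For scalar-valued $w$ we put $\langle f;w\rangle=\int f\,\overline{w}$.\footnote{The conjugate is omitted in \cite[\S1.1]{AU}, but the wave packet expansions of that paper require it.}
Implicit constants depend only on $X$ and the exponents.

\section{The Walsh phase plane}\label{sec:walsh}

\subsection{The Walsh group}
The group $\WW$ consists of the sequences $(x_k)_{k\in\Z}$ in $\Z/3\Z$ that vanish for large positive $k$.
An \emph{interval} of length $3^n$ is a coset of $\{x:x_k=0\text{ for }k\ge n\}$, and it has Haar measure $3^n$.
The map $x\mapsto\sum_k x_k3^k$ matches these intervals with the triadic intervals of $[0,\infty)$.
Each interval $I$ has three children and a parent $\widehat I$.
The space $\Sch(\WW;X)$ consists of the finite combinations of indicators of intervals with coefficients in $X$.

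The characters of $\WW$ are $\exp_\xi(x)=e^{(2\pi i/3)\sum_{j+k=-1}\xi_jx_k}$, $\xi\in\WW$.
From this formula, for every interval $I$,
\begin{equation}\label{eq:char}
  \exp_{\xi-\eta}\
  \begin{cases}
    \text{is constant on $I$}&\text{if $\xi,\eta$ lie in one interval of length $|I|^{-1}$},\\
    \text{has mean zero on $I$}&\text{otherwise.}
  \end{cases}
\end{equation}

\subsection{Tiles, trees and strips}
A \emph{tile} is a product of intervals $Q=I_Q\times\omega_Q$ of area $1$, and a \emph{tritile} is such a product $\mb{P}=I_{\mb{P}}\times\omega_{\mb{P}}$ of area $3$.
Rectangles of equal area are ordered by
\[
  I\times\omega\le I'\times\omega'\iff I\subset I'\text{ and }\omega\supset\omega',
\]
and two of them intersect exactly when they are comparable.
Trisecting $\omega_{\mb{P}}$ splits $\mb{P}$ into tiles $\mb{P}_0,\mb{P}_1,\mb{P}_2$.
Trisecting $I_{\mb{P}}$ splits it into another set of three tiles, denoted $\mb{P}^\uparrow$.

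The \emph{tree} with top $\mb{P}$ is $T=T(\mb{P})=\{\mb{R}\in\tPP:\mb{R}\le\mb{P}\}$.
We write $I_T=I_{\mb{P}}$, $\omega_T=\omega_{\mb{P}}$, and
\[
  T^u=\{\mb{R}\in T:\omega_T\cap\omega_{\mb{R}_u}\ne\emptyset\},\qquad u=0,1,2.
\]
The map $\mb{R}\mapsto I_{\mb{R}}$ is an order isomorphism from $T$ onto the subintervals of $I_T$.
The \emph{strip} over an interval $I$ is $D(I)=\{\mb{P}\in\tPP:I_{\mb{P}}\subset I\}$.
A set $\A\subset\tPP$ is \emph{convex} if it contains every tritile lying between two of its elements.
Convexity is preserved when we intersect with, or remove, a downward closed set.

It helps to view each tile $Q$ as an edge joining the two tritiles that contain it.
We call these its \emph{ends}:
\[
  Q^-=I_Q\times\widehat{\omega_Q},\qquad Q^+=\widehat{I_Q}\times\omega_Q .
\]
Thus $(\mb{P}_v)^-=\mb{P}$, and $Q^+=\mb{P}$ means that $Q\in\mb{P}^\uparrow$.
For tiles $Q,R$ the definitions give
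\begin{equation}\label{eq:ends}
  Q^-<Q^+,\qquad\qquad Q<R\implies Q^+\le R^- .
\end{equation}
The \emph{children} of $\mb{P}$ are the three tritiles $Q^-$ with $Q\in\mb{P}^\uparrow$.
They are the maximal tritiles strictly below $\mb{P}$.

\subsection{Wave packets and the defect}
For a tile $Q$, let $\xi_Q\in\omega_Q$ be the left endpoint of $\omega_Q$, and put
\[
  w_Q=|I_Q|^{-1}\exp_{\xi_Q}\1_{I_Q},\qquad \Emb[f](Q)=\langle f;w_Q\rangle .
\]
By \eqref{eq:char}, disjoint tiles have orthogonal wave packets, and replacing $\xi_Q$ by another point of $\omega_Q$ multiplies $w_Q$ by a unimodular constant.

We identify an $X$-valued function $F$ on tiles with the function $\mb{P}\mapsto(F(\mb{P}_v))_{v}$ on $\tPP$.
In particular, $(\1_\A F)(Q)=\1_\A(Q^-)F(Q)$.
The \emph{defect} of $F$ is
\[
  \DEF F(\mb{P}_v)=F(\mb{P}_v)-\sum_{Q\in\mb{P}^\uparrow}c_{Q,v}F(Q),
  \qquad c_{Q,v}=\langle w_Q;w_{\mb{P}_v}\rangle|I_Q| .
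\]
Fix $\xi\in\omega_{\mb{P}}$.
By \eqref{eq:char} we have $|c_{Q,v}|=1/3$, and both $(w_{\mb{P}_v})_v$ and $(w_Q)_{Q\in\mb{P}^\uparrow}$ are orthogonal bases of the span of the three functions $\exp_\xi\1_J$, where $J$ is a child of $I_{\mb{P}}$.
Expanding each basis in the other gives
\begin{equation}\label{eq:bases}
  \Emb[f](\mb{P}_v)=\sum_{Q\in\mb{P}^\uparrow}c_{Q,v}\Emb[f](Q),
  \qquad
  \max_{Q\in\mb{P}^\uparrow}\|\Emb[f](Q)\|\le3\|\Emb[f](\mb{P})\| .
\end{equation}

\begin{lem}[Boundary tiles]\label{lem:boundary}
Let $\A$ be convex, and let $\partial\A$ be the set of tiles with exactly one end in $\A$.
Then $\partial\A$ is a union of two families of pairwise disjoint tiles, and
\begin{equation}\label{eq:boundary}
  \|\DEF(\1_\A\Emb[f])(\mb{P})\|\le\frac13\sum_{Q\in\mb{P}^\uparrow\cap\partial\A}\|\Emb[f](Q)\|
  \qquad\forall\mb{P}\in\tPP .
\end{equation}
\end{lem}

\begin{proof}
Sort the tiles of $\partial\A$ according to which end lies in $\A$.
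If $Q<R$ were in the same class, then \eqref{eq:ends} and convexity would put both ends of $Q$, or both ends of $R$, in $\A$.
So each class is pairwise disjoint.
The bound \eqref{eq:boundary} holds because, by \eqref{eq:bases},
\[
  \DEF(\1_\A\Emb[f])(\mb{P}_v)=\sum_{Q\in\mb{P}^\uparrow}\bigl(\1_\A(Q^+)-\1_\A(Q^-)\bigr)c_{Q,v}\Emb[f](Q).\qedhere
\]
\end{proof}

\section{Estimates in Banach spaces}\label{sec:banach}

\subsection{The UMD property}
Let $\varepsilon_n$ be independent random signs, with expectation $\E$.
For a finite sequence of $X$-valued $L^2$ functions on a finite measure space, write
\[
  \|(h_n)\|_{\Rad}^2=\E\Bigl\|\sum_n\varepsilon_nh_n\Bigr\|_{L^2}^2 .
\]
Let $\E_n$ be the conditional expectations of a filtration.
We use three standard inequalities, valid when $X$ is UMD:
\begin{align}
  \|(d_n)\|_{\Rad}&\lesssim\Bigl\|\sum_nd_n\Bigr\|_{L^2}
    &&\text{for martingale differences $d_n$},\label{eq:umd}\\
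  \|(\chi_nh_n)\|_{\Rad}&\lesssim\|(h_n)\|_{\Rad}
    &&\text{for scalar functions with $|\chi_n|\le1$},\label{eq:kahane}\\
  \|(\E_nh_n)\|_{\Rad}&\lesssim\|(h_n)\|_{\Rad}.\label{eq:stein}
\end{align}
The first is the defining inequality of UMD spaces \cite[\S4.2]{HNVW16}, averaged over signs.
The second is Kahane's contraction principle \cite[Theorem 6.1.13]{HNVW17}.
The third is Bourgain's vector-valued form of Stein's inequality \cite[Theorem 4.2.23]{HNVW16}.

\begin{prop}[Tree estimate]\label{prop:tree}
Let $X$ be UMD, let $f\in\Sch(\WW;X)$, and suppose that $\|\Emb[f]\|\le\tau$ on a convex set $\A$.
Then for every tree $T$ and all $u\ne v$,
\begin{equation}\label{eq:tree}
  \E\Bigl\|\sum_{\mb{P}\in T^u\cap\A}\varepsilon_{\mb{P}}\Emb[f](\mb{P}_v)\1_{I_{\mb{P}}}\Bigr\|_{L^2}^2\lesssim\tau^2|I_T| .
\end{equation}
\end{prop}

\begin{proof}
Choose $\xi$ in the $u$-th child of $\omega_T$, so that $\xi\in\omega_{\mb{P}_u}$ for all $\mb{P}\in T^u$, and put $g=\exp_{-\xi}f$.
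For $n\ge0$ let $T_n$ consist of the $\mb{P}\in T$ with $|I_{\mb{P}}|=3^{-n}|I_T|$, and let $\E_n$ average over their time intervals.
On $I_T$ define
\[
  a_n=\sum_{\mb{P}\in T_n\cap\A}\1_{I_{\mb{P}}},\qquad
  \chi_n=\sum_{\mb{P}\in T_n\cap T^u}\exp_{\xi-\xi_{\mb{P}_v}}\1_{I_{\mb{P}}},\qquad
  d_n=a_n(\E_{n+1}g-\E_ng).
\]
The $d_n$ are martingale differences, and only finitely many are nonzero because $g\in\Sch(\WW;X)$.

If $a_n(x)=1$, then $\E_ng(x)$ and $\E_{n+1}g(x)$ are, up to unimodular factors, coefficients of $f$ at tiles contained in a tritile of $\A$.
By \eqref{eq:bases} they have norm at most $3\tau$.
By convexity, the integers $n$ with $a_n(x)=1$ are consecutive.
Hence $\sum_nd_n(x)$ telescopes, and its norm is at most $6\tau$.

For $\mb{P}\in T^u$, the points $\xi$ and $\xi_{\mb{P}_v}$ lie in different children of $\omega_{\mb{P}}$.
So \eqref{eq:char} gives $\E_{n+1}\chi_n=\chi_n$ and $\E_n\chi_n=0$, and therefore
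\[
  \E_n(\chi_nd_n)=a_n\E_n(\chi_ng)=\sum_{\mb{P}\in T_n\cap T^u\cap\A}\Emb[f](\mb{P}_v)\1_{I_{\mb{P}}} .
\]
At each point this sum has at most one nonzero term, so the left side of \eqref{eq:tree} equals $\|(\E_n(\chi_nd_n))\|_{\Rad}^2$.
By \eqref{eq:stein}, \eqref{eq:kahane} and \eqref{eq:umd}, in that order, this is $\lesssim\|\sum_nd_n\|_{L^2}^2\le36\tau^2|I_T|$.
\end{proof}

\subsection{\texorpdfstring{$r$}{r}-Hilbertian spaces}
The space $X$ is \emph{$r$-Hilbertian} if it is isomorphic to a complex interpolation space $[H,Y]_\theta$, where $H$ is a Hilbert space, $Y$ is a Banach space, and $1/r=(1-\theta)/2$.
For $r=2$ this says that $X$ is isomorphic to a Hilbert space.
For $r>2$ and a finite weighted set $S$, we have the isometric identity \cite[Theorem 2.2.6]{HNVW16}
\begin{equation}\label{eq:interp}
  [\ell^2(S;H),\ell^\infty(S;Y)]_\theta=\ell^r(S;[H,Y]_\theta).
\end{equation}

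\begin{prop}[Disjoint tiles]\label{prop:bessel}
If $X$ is $r$-Hilbertian and $\mc{Q}$ is a family of pairwise disjoint tiles, then
\[
  \sum_{Q\in\mc{Q}}\|\Emb[f](Q)\|^r|I_Q|\lesssim\int_\WW\|f\|^r\dd x\qquad\forall f\in\Sch(\WW;X).
\]
\end{prop}

\begin{proof}
We may assume that $\mc{Q}$ is finite.
Then $f$ and all the $w_Q$ are step functions on one finite set $S$ of disjoint intervals.
Weight $S$ by length and $\mc{Q}$ by $|I_Q|$.
The map $h\mapsto(\langle h;w_Q\rangle)_{Q\in\mc{Q}}$ is a contraction from $\ell^2(S;H)$ to $\ell^2(\mc{Q};H)$ by Bessel's inequality, and from $\ell^\infty(S;Y)$ to $\ell^\infty(\mc{Q};Y)$ because $\|w_Q\|_{L^1}=1$.
The first bound settles $r=2$, and \eqref{eq:interp} gives the rest.
\end{proof}

\section{\texorpdfstring{Outer-$L^p$}{Outer-Lp} spaces}\label{sec:outer}

\subsection{Definitions}
For $E\subset\tPP$, let $\mu(E)$ be the infimum of $\sum_j|I_{T_j}|$ over countable covers of $E$ by trees $T_j$.
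Let $\nu(E)$ be the infimum of $\sum_j|I_j|$ over countable covers by strips $D(I_j)$.

\begin{defn}[Sizes and quasinorms, {\cite[\S4]{AU}}]
For $F\colon\tPP\to X^3$ put $\|F\|_{\RS}=\sup_T\|F\|_{\RS(T)}$, where
\begin{equation}\label{eq:size}
\begin{aligned}
  \|F\|_{\RS(T)}={}&\sup_{\mb{P}\in T}\|F(\mb{P})\|
  +\sup_{x\in I_T}\sum_{\mb{P}\in T,\ I_{\mb{P}}\ni x}\|\DEF F(\mb{P})\|\\
  &+\sum_{u\ne v}\Bigl(\frac1{|I_T|}\E\Bigl\|\sum_{\mb{P}\in T^u}\varepsilon_{\mb{P}}F(\mb{P}_v)\1_{I_{\mb{P}}}\Bigr\|_{L^2}^2\Bigr)^{1/2}.
\end{aligned}
\end{equation}
The superlevel measure and the outer-$L^q$ quasinorm are
\begin{align*}
  \mu(\|F\|_{\RS}>\tau)&=\inf\{\mu(E):\|\1_{\tPP\setminus E}F\|_{\RS}\le\tau\},\\
  \|F\|_{L^q_\mu\RS}^q&=\int_0^\infty q\tau^{q-1}\mu(\|F\|_{\RS}>\tau)\dd\tau .
\end{align*}
The iterated quasinorm $\|F\|_{L^p_\nu\sL^q_\mu\RS}$ is defined by the same two formulas, with exponent $p$, outer measure $\nu$, and size
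\[
  \|F\|_{\sL^q_\mu\RS}=\sup_I|I|^{-1/q}\|\1_{D(I)}F\|_{L^q_\mu\RS} .
\]
\end{defn}

\subsection{Domination by a count of tiles}
Fix $f\in\Sch(\WW;X)$ and a convex set $\A$.
For $\tau>0$ let $\mc{L}(\tau)$ be the set of tiles $Q$ that have at least one end in $\A$ and satisfy $\|\Emb[f](Q)\|>\tau$.
Put
\[
  N(\tau)=\sup\Bigl\{\sum_{Q\in\mc{Q}}|I_Q|:\mc{Q}\subset\mc{L}(\tau)\text{ is pairwise disjoint}\Bigr\}.
\]

\begin{thm}\label{thm:count}
If $X$ is UMD and $0<q<\infty$, then
\[
  \|\1_\A\Emb[f]\|_{L^q_\mu\RS}^q\lesssim\int_0^\infty\tau^{q-1}N(\tau)\dd\tau .
\]
\end{thm}

For the defect term we need the following instance of the standard John--Nirenberg argument for Carleson families.

\begin{lem}\label{lem:JN}
Let $\Gamma$ be a union of three families of pairwise disjoint tiles, and let $\Gamma^+=\{Q^+:Q\in\Gamma\}$.
For $\mb{P}\in\Gamma^+$ and $k\ge1$, let $G_k(\mb{P})$ be the set of $\mb{R}\in\Gamma^+$ such that exactly $k$ elements $\mb{R}'\in\Gamma^+$ satisfy $\mb{R}\le\mb{R}'\le\mb{P}$.
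Then
\[
  \sum_{\mb{R}\in G_k(\mb{P})}|I_{\mb{R}}|\le9\,(8/9)^{k-1}|I_{\mb{P}}| .
\]
\end{lem}

\begin{proof}
If $Q^+$ lies in a tree $T$, then $I_Q\subset I_T$ and $\omega_Q\supset\omega_T$.
Disjoint tiles of this kind have disjoint time intervals, so $\sum_{\mb{R}\in\Gamma^+\cap T}|I_{\mb{R}}|\le9|I_T|$.
Let $b_k$ be the sum in the statement, and let $t_k=\sum_{j\ge k}b_j$.
Applying the last bound to the trees with tops in $G_k(\mb{P})$ gives $t_k\le9b_k$.
Hence $t_1\le9|I_{\mb{P}}|$ and $t_{k+1}=t_k-b_k\le\frac89t_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Fix $\tau>0$.
Tiles in $\mc{L}(\tau)$ have $|I_Q|\le\|f\|_{L^1}/\tau$, so each lies below a maximal one, and the maximal ones are pairwise disjoint.
Let $\Gamma$ consist of these maximal tiles together with $\partial\A$.
By Lemma \ref{lem:boundary}, it satisfies the hypothesis of Lemma \ref{lem:JN}.
Define
\[
  \BB=\bigcup_{k\ge1}\ \bigcup_{Q\in\Gamma\cap\mc{L}(\tau/k^2)}G_k(Q^+),
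  \qquad
  E=\{\mb{P}\in\tPP:\mb{P}<\mb{B}\text{ for some }\mb{B}\in\BB\}.
\]
Note the strict inequality in the definition of $E$.
By Lemma \ref{lem:JN},
\begin{equation}\label{eq:cost}
  \mu(E)\le\sum_{\mb{B}\in\BB}|I_{\mb{B}}|\lesssim\sum_{k\ge1}(8/9)^kN(\tau/k^2).
\end{equation}
We claim that $F=\1_{\A\setminus E}\Emb[f]$ satisfies $\|F\|_{\RS}\le C\tau$, with $C$ depending only on $X$.
Given this, the right side of \eqref{eq:cost} controls $\mu(\|\1_\A\Emb[f]\|_{\RS}>C\tau)$.
The theorem then follows by integrating against $\tau^{q-1}\dd\tau$, since $\sum_k(8/9)^kk^{2q}<\infty$.

\textbf{The supremum and the Rademacher sums.}
Suppose that $\mb{P}\in\A$ and $\|\Emb[f](\mb{P}_v)\|>\tau$.
Then $\mb{P}_v\le Q$ for a maximal $Q\in\mc{L}(\tau)$, so $\mb{P}<Q^+$ by \eqref{eq:ends}.
As $G_1(Q^+)=\{Q^+\}$, we have $Q^+\in\BB$ and $\mb{P}\in E$.
Thus $\|\Emb[f]\|\le\tau$ on $\A\setminus E$, which is convex because $E$ is downward closed.
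This bounds the first term of \eqref{eq:size}, and Proposition \ref{prop:tree} bounds the third.

\textbf{The defect.}
Fix a tree $T$ and a point $x\in I_T$.
The tritiles $\mb{P}\in T$ with $x\in I_{\mb{P}}$ and $\DEF F(\mb{P})\ne0$ form a chain $\mc{C}$.
A child of $\mb{P}$ lies strictly below $\mb{B}$ if and only if $I_{\mb{P}}\subset I_{\mb{B}}$ and $\widehat{\omega_{\mb{P}}}\supset\omega_{\mb{B}}$.
This condition is the same for the three children, so $E$ contains all of them or none.

If $E$ contains all children of $\mb{P}\in\mc{C}$, then $\DEF F(\mb{P})=F(\mb{P})$.
Hence $\|\DEF F(\mb{P})\|\le\tau$ and $\mb{P}\notin E$, while everything strictly below $\mb{P}$ is in $E$.
So $\mc{C}$ has at most one element of this kind.

If $E$ contains no child of $\mb{P}\in\mc{C}$, then $\mb{P}\notin E\cup\BB$.
Hence $\DEF F(\mb{P})=\DEF(\1_\A\Emb[f])(\mb{P})$, and $\mb{P}\in\Gamma^+$ by \eqref{eq:boundary}.
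Take finitely many elements $\mb{P}^1<\dots<\mb{P}^n$ of this kind.
For each $k\le n$ we have $\mb{P}^1\in G_j(\mb{P}^k)$ for some $j\ge k$.
Since $\mb{P}^1\notin\BB$, every $Q\in\partial\A$ with $Q^+=\mb{P}^k$ satisfies $\|\Emb[f](Q)\|\le\tau/j^2$.
Thus $\|\DEF F(\mb{P}^k)\|\le\tau/k^2$ by \eqref{eq:boundary}.
Altogether,
\[
  \sum_{\mb{P}\in\mc{C}}\|\DEF F(\mb{P})\|\le\tau+\sum_{k\ge1}\frac{\tau}{k^2}\le3\tau .\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:example}
Removing only the large coefficients would not suffice.
Take $X=\CC$, $f=\1_{[0,1)}$, and
\[
  Q_n=[3^{-n},2\cdot3^{-n})\times[0,3^n),\qquad \A=\{Q_n^-:n\ge1\}.
\]
No two distinct elements of $\A$ are comparable, so $\A$ is convex.
The tritile $Q_n^+=[0,3^{1-n})\times[0,3^n)$ is not in $\A$, its only child in $\A$ is $Q_n^-$, and $\Emb[f](Q_n)=1$.
Hence $\|\DEF(\1_\A\Emb[f])(Q_n^+)\|=1/3$ for every $n$.
All the $Q_n^+$ lie in $T(Q_1^+)$, and their time intervals contain $0$.
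Therefore $\|\1_\A\Emb[f]\|_{\RS}=\infty$, although $\|\Emb[f]\|\le1$ everywhere.

This is a counterexample to the size domination theorem as stated in \cite[\S4.3]{AU}.
Its proof uses that the boundary tritiles of $\A$ in a tree overlap at most twice.
That is true of the tiles in $\partial\A$, but not of their upper ends.
Lemma \ref{lem:JN} and the terms $k\ge2$ in $\BB$ are needed only for this reason.
\end{rmk}

\section{Proofs of the embedding bounds}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By homogeneity we may take $\lambda=1$.
Put
\[
  \varphi=\|f\|,\qquad m=\frac{\varphi}{1+\varphi^s},\qquad f_\tau=f\,\1_{\{8m>\tau\}}\in\Sch(\WW;X).
\]
This truncation discards both the small and the large values of $f$, and pointwise
\[
  \|f-f_\tau\|\le\frac\tau8(1+\varphi^s).
\]
If a tile $Q$ has an end $\mb{P}\in\A$, then $I_Q$ is $I_{\mb{P}}$ or one of its children.
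Hence $\langle\varphi^s\rangle_{I_Q}\le3$, and so $\|\Emb[f-f_\tau](Q)\|\le\tau/2$.
It follows that $\|\Emb[f_\tau](Q)\|>\tau/2$ for all $Q\in\mc{L}(\tau)$, and Proposition \ref{prop:bessel} gives
\[
  N(\tau)\lesssim\tau^{-r}\int_{\{8m>\tau\}}\varphi^r\dd x .
\]
Since $q>r$, Theorem \ref{thm:count} and Fubini's theorem yield
\[
  \|\1_\A\Emb[f]\|_{L^q_\mu\RS}^q
  \lesssim\int_\WW\varphi^r\int_0^{8m}\tau^{q-r-1}\dd\tau\dd x
  \lesssim\int_\WW\varphi^rm^{q-r}\dd x .
\]
Finally, $m\le\min(\varphi,\varphi^{1-s})$, and the relation $q=s'(r-1)$ can be written as $(s-1)(q-r)=r-s$.
Thus $\varphi^rm^{q-r}\le\min(\varphi^q,\varphi^s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For \eqref{eq:main1}, apply Theorem \ref{thm:local} with $q=p$ and any $\lambda>\|f\|_{L^\infty}$.

For \eqref{eq:main2}, define $s$ by $s'(r-1)=q$.
The assumption on $q$ says that $1<s<\min(p,r)$; in particular $q>r$.
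Let $M_sf(x)=\sup_{I\ni x}\langle\|f\|^s\rangle_I^{1/s}$, and for $\lambda>0$ put
\[
  \Omega=\{M_sf>\lambda\},\qquad K=\{\mb{P}\in\tPP:I_{\mb{P}}\subset\Omega\}.
\]
The set $\Omega$ has finite measure, and $K$ is the union of the strips over its maximal intervals.
So $\nu(K)\le|\Omega|$.
Every interval $J\not\subset\Omega$ satisfies $\langle\|f\|^s\rangle_J\le\lambda^s$.

Fix an interval $I$, and consider the convex set $\A_I=(\A\cap D(I))\setminus K$.
If it is nonempty, then $I\not\subset\Omega$.
On $\A_I$ we have $\Emb[f]=\Emb[f\1_I]$, so Theorem \ref{thm:local}, applied to $\A_I$ and $f\1_I$, gives
\[
  \|\1_{\A_I}\Emb[f]\|_{L^q_\mu\RS}^q\lesssim\lambda^{q-s}\int_I\|f\|^s\dd x\le\lambda^q|I| .
\]
Thus $\|\1_{\A\setminus K}\Emb[f]\|_{\sL^q_\mu\RS}\le C\lambda$, and consequently
\begin{equation}\label{eq:distribution}
  \nu\bigl(\|\1_\A\Emb[f]\|_{\sL^q_\mu\RS}>C\lambda\bigr)\le|\{M_sf>\lambda\}|\qquad\forall\lambda>0 .
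\end{equation}
Integrating against $p\lambda^{p-1}\dd\lambda$ and using the maximal theorem, which applies since $s<p$, we obtain
\[
  \|\1_\A\Emb[f]\|_{L^p_\nu\sL^q_\mu\RS}\lesssim\|M_sf\|_{L^p(\WW)}\lesssim\|f\|_{L^p(\WW;X)} .\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:endpoint}
The proof of \eqref{eq:distribution} used only that $1<s<r$ and $q=s'(r-1)$.
For $1<p<r$ we may therefore take $s=p$.
The weak type $(p,p)$ of $M_p$ then gives the endpoint bound
\[
  \sup_{\lambda>0}\lambda\,\nu\bigl(\|\1_\A\Emb[f]\|_{\sL^q_\mu\RS}>\lambda\bigr)^{1/p}\lesssim\|f\|_{L^p(\WW;X)},\qquad q=p'(r-1).
\]
\end{rmk}

\end{document}
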